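# Breaking the Δ barrier for induced matchings: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baste, Fürst and Rautenbach showed that the natural linear programming relaxation of maximum induced matching can be rounded in polynomial time within a factor of about $0.97995\Delta+\frac12$ on graphs of maximum degree $\Delta$. We give a short, self-contained proof consisting of two double counts. It has no parameters to tune, and it gives the better factor $\frac{\sqrt3}{2}\Delta+\frac14\approx 0.866\Delta+0.25$.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph with $m$ edges and maximum degree at most $\Delta$. Two edges *conflict* if they share a vertex or are joined by an edge. Let $C(e)$ be the set of edges that conflict with $e$, including $e$ itself. An *induced matching* is a set of pairwise non-conflicting edges.

Write $\delta(v)$ for the set of edges at a vertex $v$, and put $\delta(uv)=\delta(u)\cup\delta(v)$. For $x\in\mathbb R^E$ and $F\subseteq E$, let $x(F)=\sum_{e\in F}x_e$. The *fractional induced matching number* is

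$$\nu_s^*(G)=\max\{\,x(E)\;:\;x\ge 0,\ \ x(\delta(e))\le 1\text{ for all }e\in E\,\}.\tag{P}$$

The indicator vector of an induced matching is feasible for (P), so no induced matching has more than $\nu_s^*(G)$ edges.

**Previous results.** Lin, Mestre and Vasiliev [6] used (P) to obtain a $\Delta$-approximation, even with edge weights. Baste, Fürst and Rautenbach broke this barrier in the unweighted case. Their main theorem [1, Theorem 3] states that, for $\Delta\ge3$, one can efficiently find an induced matching $M$ with

$$\nu_s^*(G)\le\left((1-\epsilon)\Delta+\tfrac12\right)|M|,\qquad \epsilon\approx0.02005 .$$

I know of no later improvement or simplification. Their proof has three parts:

1. A preprocessing step removes conflict sets whose weight is below a threshold.
2. A lemma bounds the remaining weight. It separates vertices of low and high degree, proves a structural claim about neighbours of low-degree vertices, and combines several edge counts. Its constants come from a numerically solved nonlinear program.
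3. A theorem of Gotthilf and Lewenstein [3], used as a black box, supplies an induced matching of size at least $2m/(3\Delta^2-\Delta)$. Fürst, Leichter and Rautenbach [2] gave a shorter proof of that theorem. Both proofs use a further greedy preprocessing step, followed by local search.

**What is new.** We prove the following stronger statement.

> **Theorem.** There is a deterministic polynomial-time algorithm that, given a graph $G$ of maximum degree at most $\Delta$, finds an induced matching $M$ with
> $$\nu_s^*(G)\le\left(\frac{\sqrt3}{2}\,\Delta+\frac14\right)|M| .$$

Since $\sqrt3/2<0.87<1-\epsilon$, this implies [1, Theorem 3] for every $\Delta\ge 3$.

The new idea is to charge each pair of disjoint conflicting edges to an edge that joins them. The constraint of (P) at the joining edge bounds its total charge by $\frac12$, whatever the degrees are. This gives Lemma 1, which replaces parts 1 and 2.

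Lemma 2 replaces the black box in part 3 by a direct proof, and shows that local search attains the Gotthilf–Lewenstein bound without preprocessing. The only outside result used to prove the Theorem is that linear programs can be solved in polynomial time.

**Borrowed ideas.** Guiding a greedy choice by a solution of (P) comes from [6, 1]. The lower bound on $Q$ in Lemma 1 is the standard greedy proof of Turán's bound (see [4]), in the weighted form of Motzkin and Straus [7]. The local search is that of [3]. Its analysis by double counting, and the extremal choice of the vertex $a$ in Lemma 2, adapt ideas from [2, 3].

## 2. Proof of the Theorem

We may assume that $G$ has an edge. The algorithm is as follows.

1. Compute an optimal solution $x$ of (P), and put $X=x(E)=\nu_s^*(G)$.
2. *Greedy.* Start with $M=\emptyset$ and $F=E$. While $F\neq\emptyset$, choose $e\in F$ minimizing $x(C(e)\cap F)$, add $e$ to $M$, and remove $C(e)\cap F$ from $F$.
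3. *Local search.* As long as possible, enlarge the induced matching $M$ by adding one edge, or by replacing one of its edges with two.

Throughout, conflicts refer to the original graph $G$, and $M$ is an induced matching. Every round of Steps 2 and 3 takes polynomial time and increases $|M|$, so the algorithm runs in polynomial time.

The first lemma says that Step 2 does well if $G$ has few edges. The second says that Step 3 does well if $G$ has many.

**Lemma 1.** *After Step 2, we have $2X^2\le (m+X)\,|M|$.*

*Proof.* Give each ordered pair $(e,f)$ of conflicting edges the weight $x_ex_f$, allowing $e=f$. We estimate the total weight

$$Q=\sum_{e\in E}x_e\,x(C(e))$$

in two ways.

*Lower bound.* Let $F_i$ be the set removed from $F$ in round $i$. These $|M|$ sets partition $E$. Every $e\in F_i$ was a candidate in round $i$, so the greedy rule gives $x(C(e))\ge x(F_i)$. By Cauchy–Schwarz,

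$$Q\ \ge\ \sum_i x(F_i)^2\ \ge\ \frac{X^2}{|M|}.$$

*Upper bound.* The pairs that share a vertex have total weight $\sum_e x_e\,x(\delta(e))\le X$.

Every other conflicting pair consists of two disjoint edges joined by some edge $uv$. Fix $uv$, and put $\alpha=x(\delta(u))-x_{uv}$ and $\beta=x(\delta(v))-x_{uv}$. The constraint of (P) at $uv$ says that $\alpha+\beta\le1-x_{uv}\le 1$. So the ordered pairs of disjoint edges joined by $uv$ have total weight at most

$$2\alpha\beta\ \le\ \frac{(\alpha+\beta)^2}{2}\ \le\ \frac{1-x_{uv}}{2}.$$

Summing over all edges $uv$ gives

$$Q\ \le\ X+\frac{m-X}{2}\ =\ \frac{m+X}{2}.$$

Comparing the two bounds proves the lemma. ∎

**Lemma 2.** *After Step 3, we have $2m\le(3\Delta^2-\Delta)\,|M|$.*

*Proof.* Let $V(M)$ be the set of ends of edges of $M$, and let $t(v)$ be the number of neighbours of $v$ in $V(M)$. Define

$$R=\{v: t(v)=0\},\qquad A_e=\{v: t(v)=1\text{ and }v\text{ is adjacent to an end of }e\}\quad(e\in M).$$

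The set $R$ is disjoint from $V(M)$. It is independent, because an edge inside $R$ could be added to $M$. Hence every edge $uv$ has $t(u)+t(v)\ge2$, except for the edges between $R$ and some $A_e$, which have $t(u)+t(v)=1$. If there are $\ell$ such exceptional edges, then

$$2m-\ell\ \le\ \sum_{uv\in E}\bigl(t(u)+t(v)\bigr)\ \le\ \Delta\sum_{v\in V}t(v)\ =\ \Delta\sum_{w\in V(M)}\deg(w)\ \le\ 2\Delta^2|M| .$$

It remains to show that, for each $e\in M$, at most $\Delta(\Delta-1)$ edges run between $A_e$ and $R$. The set $A_e$ is nonempty, as it contains the ends of $e$. Choose $a\in A_e$ with the most neighbours in $R$.

We claim that *every edge $br$ with $b\in A_e$ and $r\in R$ has an end adjacent to $a$.* Suppose not. Then $r$ is adjacent to $b$ but not to $a$. By the choice of $a$, some $s\in R$ is adjacent to $a$ but not to $b$. The four vertices $a,s,b,r$ are distinct, and none of $ab$, $ar$, $sb$, $sr$ is an edge. By the definitions of $A_e$ and $R$, none of the four has a neighbour in $V(M\setminus\{e\})$. So replacing $e$ with $as$ and $br$ gives a larger induced matching. This contradicts the termination of Step 3 and proves the claim.

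An edge with an end in $R$ has no end in $V(M)$, and $a$ has at most $\Delta-1$ neighbours outside $V(M)$. By the claim, these neighbours meet every edge between $A_e$ and $R$. So there are at most $\Delta(\Delta-1)$ such edges. ∎

**Conclusion.** Step 3 does not decrease $|M|$, so the final matching satisfies both lemmas. Put $\rho=X/|M|$. Dividing the inequality of Lemma 1 by $|M|^2$ and applying Lemma 2 gives

$$2\rho^2-\rho\ \le\ \frac{m}{|M|}\ \le\ \frac{3\Delta^2-\Delta}{2}.$$

Therefore

$$(4\rho-1)^2=8(2\rho^2-\rho)+1\le12\Delta^2-4\Delta+1\le 12\Delta^2,$$

and so $\rho\le\frac{\sqrt3}{2}\Delta+\frac14$. This proves the Theorem. ∎

The factor $\frac58\Delta+O(1)$ conjectured in [1] is not reached by this argument.

## Appendix. The two companion theorems of [1]

The other two theorems of [1] also have short proofs. Nothing in this appendix is used above.

### A. The bound in terms of the order

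Let $T^*$ be the star $K_{1,\Delta}$ with every edge subdivided once. Its *legs* are the $\Delta$ two-vertex components left by deleting the centre.

**Proposition A** ([1, Theorem 1]). *If $G$ has $n$ vertices, maximum degree at most $\Delta$, and no component of order at most 2, then $\nu_s^*(G)\le\frac{\Delta}{2\Delta+1}n$. Equality holds if and only if every component is isomorphic to $T^*$.*

*Proof.* We may assume that $G$ is connected; note that $\Delta\ge2$. Let $x$ be optimal for (P), and put $p_v=x(\delta(v))\le1$. For any path $uvw$, not necessarily induced, we have $x_{uv}+x_{vw}\le p_v$, and hence

$$p_u+p_v+p_w\le x(\delta(uv))+x(\delta(vw))\le2 .$$

So if $G$ contains $k$ vertex-disjoint three-vertex paths, then $2\nu_s^*(G)=\sum_vp_v\le n-k$.

Root a spanning tree $T$ at a leaf, so that every vertex has at most $\Delta-1$ children. While at least three vertices remain, choose a deepest vertex whose remaining subtree has at least three vertices, and cut off that subtree. Each piece contains a three-vertex path and has at most $1+2(\Delta-1)$ vertices. If there are $k\ge1$ pieces, then

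$$n\le(2\Delta-1)k+2\le(2\Delta+1)k,$$

which gives the bound.

Equality forces $k=1$, a piece with $2\Delta-1$ vertices, and two vertices left over. Then $T\cong T^*$. Suppose that $G$ has a further edge. It must join two legs, since the centre already has degree $\Delta$.

- If $\Delta\ge3$, those two legs contain a three-vertex path, and the centre with a third leg forms another. Thus $2\nu_s^*(G)\le n-2<2\Delta$.
- If $\Delta=2$, then $G=C_5$, and summing the constraints gives $\nu_s^*(G)\le\frac53<2$.

So equality implies $G\cong T^*$. Conversely, the $\Delta$ pendant edges of $T^*$ form an induced matching, so $T^*$ attains the bound. ∎

### B. Subcubic graphs

Theorem 2 of [1] gives the factor $\frac73$ for $\Delta=3$. Its proof checks several dozen configurations and relies on [5] for cubic graphs. Using the full result of [5] removes the need for those configurations and gives the optimal factor 2.

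Let $K_{3,3}^+$ be $K_{3,3}$ with one edge subdivided once. We use the following consequence of the theorem of Joos, Rautenbach and Sasse [5, Theorem 2, and the algorithm described after its proof].

> In a connected graph of maximum degree at most 3 with $n\ge2$ vertices, other than $K_{3,3}^+$, an induced matching of size at least $n/6$ can be found in linear time.

**Proposition B.** *If $G$ has maximum degree at most 3, one can find in polynomial time an induced matching $M$ with $\nu_s^*(G)\le2|M|$. The factor 2 is best possible.*

*Proof.* Let $x$ be optimal for (P). Its restriction to any induced subgraph is feasible for that subgraph.

Suppose some edge $uv$ has $\deg(u)+\deg(v)\le4$. Then at most two other edges $f$ meet $uv$, and $C(uv)$ is the union of their sets $\delta(f)$, or is $\{uv\}$ if there are none. So $x(C(uv))\le2$. Put $uv$ in $M$, delete $u$, $v$ and their neighbours, and recurse. This deletes exactly the edges of $C(uv)$.

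Otherwise, treat separately each component $H$ that has an edge. Its degrees are 2 or 3, and no two vertices of degree 2 are adjacent. If $y\ge0$ satisfies $y(\delta(e))\ge1$ for all $e\in E(H)$, then weak duality gives $x(E(H))\le y(E(H))$.

If $H\not\cong K_{3,3}^+$, take $y_{uv}=\frac1{3\deg(u)}+\frac1{3\deg(v)}$. This is $\frac5{18}$ on edges with an end of degree 2, and $\frac4{18}$ on the others. Edges of the first kind have $y(\delta(e))\ge\frac{2\cdot5+2\cdot4}{18}=1$, and the others have $y(\delta(e))\ge\frac{5\cdot4}{18}>1$. Thus $x(E(H))\le y(E(H))=|V(H)|/3$, while [5] supplies an induced matching of size at least $|V(H)|/6$.

If $H\cong K_{3,3}^+$, take $y=\frac12$ on the four edges of $K_{3,3}$ adjacent to the edge that was subdivided, and $y=0$ elsewhere. Then $y(\delta(e))=1$ for every $e$. So $y$ is feasible for both (P) and its dual, and $\nu_s^*(H)=2$. A single edge of $H$ therefore suffices. As $K_{3,3}^+$ has no induced matching of size 2, it also shows that the factor is optimal. ∎

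Solving the dual of (P) provides the dual solution asked for in [1, Theorem 2]. Proposition B also proves the inequality of [1, Conjecture 1] for $\Delta=3$.
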